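\documentclass[11pt, reqno]{amsart}
\usepackage{amssymb}
\usepackage[margin=1.15in]{geometry}
\usepackage[bookmarks=false]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}

\newcommand{\Rsp}{\mathbb{R}}
\newcommand{\Csp}{\mathbb{C}}
\newcommand{\Hsp}{\mathbb{H}}
\newcommand{\Fcal}{\mathcal{F}}
\newcommand{\ep}{\epsilon}
\newcommand{\w}{\omega}
\newcommand{\grad}{\nabla}
\newcommand{\diff}{\mathop{}\!d}

\begin{document}

\title[2D Euler uniqueness by duality]{A short proof of uniqueness for the 2D Euler equation on a corner domain with non-negative vorticity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Agrawal and Nahmod proved that the 2D Euler equation on an obtuse sector has a unique global weak solution when the initial vorticity is bounded, integrable, non-negative and supported in a prescribed half of the sector. We give a short, self-contained proof by duality, based on an explicit weight which cancels the stretching caused by the corner. The proof needs no assumption on the support.
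\end{abstract}

\maketitle

\section{Introduction}

This paper concerns an ideal planar fluid near an obtuse corner. The velocity there is in general only H\"older continuous, which puts uniqueness out of reach of the classical theory. We show that for non-negative vorticity one suitably chosen weight removes this obstruction.

Fix $\frac12<\nu<1$ and let $\Omega=\{re^{i\theta} : r>0,\ 0<\theta<\nu\pi\}$. In terms of the velocity $u$ and the vorticity $\w=\grad\times u$, the Euler equation reads
\begin{align}\label{eq:Euler}
\w_t+u\cdot\grad\w=0 \quad\text{and}\quad \grad\cdot u=0 \quad\text{in }\Omega, \qquad u\cdot n=0 \quad\text{on }\partial\Omega.
\end{align}

On smooth domains, solutions with bounded vorticity exist and are unique by the work of Yudovich \cite{Yu63}; a Lagrangian proof is in the book of Marchioro and Pulvirenti \cite{MaPu94}. Existence persists on very rough domains, as shown by G\'erard-Varet and Lacave \cite{GeLa13}. Uniqueness was extended to corners of angle at most $\pi/2$ by Lacave, Miot and Wang \cite{LaMiWa14} and by Di Plinio and Temam \cite{DiTe15}. For larger angles Lacave \cite{La15}, Lacave and Zlato\v{s} \cite{LaZl19} and Han and Zlato\v{s} \cite{HaZl21} treated vorticity which is initially constant near the boundary.

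Agrawal and Nahmod \cite[Theorem 1.1]{AgNa22} were the first to allow non-constant vorticity at an obtuse corner. They proved global existence and uniqueness in $\Omega$ for non-negative $\w_0\in L^1\cap L^\infty$ supported in $\{0\le\theta\le\nu\pi/2\}$. Their argument shows that the support leaves the corner at a precise rate, proves that the distance between two flows vanishes to high order at $t=0$, and combines these facts in an energy with a singular weight in time. A further argument keeps the vorticity away from the corner at later times. We know of no other proof. In \cite{AgNa23}, which treats rough domains without corners, they note that it is unclear how that method could do without the support condition. We prove their theorem in the following stronger form.

\begin{thm}\label{thm:main}
Let $\w_0\in L^1(\Omega)\cap L^\infty(\Omega)$ be non-negative. Then \eqref{eq:Euler} has exactly one Yudovich weak solution on $[0,\infty)$ with initial vorticity $\w_0$.
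\end{thm}

The class of solutions is that of \cite{AgNa22}, and is recalled in Definition~\ref{def:weak}.

The idea is best seen on a model. Put $\mu=2-2\nu\in(0,1)$ and map $\Omega$ to the upper half plane by $y=y_1+iy_2=x^{1/\nu}$. In this variable the velocity is the horizontal field $b(t)|y|^\mu$ plus an almost Lipschitz remainder, and $b(t)\ge0$ if $\w\ge0$. So consider the ODE $\dot y=|y|^\mu$ and write $\theta=\arg y$. A tangent vector $\xi$ with argument $\alpha$, carried by this flow, satisfies
\begin{align}\label{eq:stretch}
\frac{d}{dt}\ln|\xi|=\mu|y|^{\mu-1}\cos\alpha\,\cos(\theta-\alpha)\le\frac{\mu}{2}|y|^{\mu-1}(1+\cos\theta).
\end{align}
The right side is unbounded, but it is an exact derivative along the flow. Indeed $\partial_1\ln|y|=\cos\theta/|y|$ and $\partial_1\ln(|y|+y_1)=1/|y|$, so that
\begin{align}\label{eq:mzero}
m_0(y):=\big(|y|(|y|+y_1)\big)^{-\mu/2} \quad\text{satisfies}\quad |y|^\mu\partial_1\ln m_0=-\frac{\mu}{2}|y|^{\mu-1}(1+\cos\theta).
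\end{align}
Hence $m_0(y)|\xi|$ does not increase, however close to the corner the particle passes. The weight blows up like $y_2^{-\mu}$ on the negative axis. This singularity is integrable precisely because $\nu>\frac12$, and so it does not spoil the estimates for the Biot--Savart kernel.

We therefore test the difference of two solutions against functions with $|\grad\varphi|\le m$, where $m$ is $m_0$ with extra decay at infinity. Transporting $\varphi$ backwards along the velocity regularized at scale $\ep$ preserves this bound up to a factor $\ep^{-Ct}$, while the regularization costs only $\ep\ln(1/\ep)$. Letting $\ep\to0$ gives uniqueness. Only smooth flows occur. We never construct the trajectories of a weak solution or follow its support, and small and large times are handled alike. The same regularization also gives existence.

Several ingredients are borrowed. The half plane formulation, the role of the sign of $b$, and the reflection argument in Lemma~\ref{lem:velocity} come from \cite{AgNa22}; see also \cite{La15,LaMiWa14}. Distances adapted to a singular velocity appear in \cite{AgNa23} and in Meyer's work on the vortex-wave system \cite{Me26}, and Choi \cite{Ch26} uses spatial weights on acute sectors. Our energy is a weighted Kantorovich--Rubinstein norm; for transport distances in uniqueness proofs see Dobrushin \cite{Do79}, Loeper \cite{Lo06}, and Crippa, Nobili, Seis and Spirito \cite{CrNoSeSp17}. Testing against solutions of the backward equation is the classical duality method, and our kernel is a scale invariant form of the vortex blob kernel \cite{Kr86}. What we believe to be new is the weight \eqref{eq:mzero} and its use at the corner.

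In \S\ref{sec:notation} we set up the half plane variables. In \S\ref{sec:weak} we construct weak solutions and prove the weighted bound for the regularized flow. Theorem~\ref{thm:main} is proved in \S\ref{sec:energy}. The appendix \S\ref{sec:appendix} estimates two elementary integrals. Only textbook results are used without proof.

\section{Notation and Preliminaries}\label{sec:notation}

We identify $\Rsp^2$ with $\Csp$, so that $\grad^\perp=i\grad$ and real numbers are horizontal vectors. A dot denotes the Euclidean inner product, and $\Hsp$ is the open upper half plane. To a vorticity $\w$ on $\Omega$ we associate the density
\begin{align*}
f(y)=|y|^{-\mu}\w(y^\nu), \qquad y\in\Hsp.
\end{align*}
For $x=y^\nu$ we have $\diff x=\nu^2|y|^{-\mu}\diff y$. Thus $\w\in L^1\cap L^\infty$ means that, for some $M$, the density lies in
\begin{align*}
\Fcal=\big\{f : |f(y)|\le M|y|^{-\mu}\text{ a.e. and } \|f\|_{L^1(\Hsp)}\le M\big\}.
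\end{align*}
We give $\Fcal$ the topology of weak-$*$ convergence of $|y|^\mu f$ in $L^\infty$, which makes it compact and metrizable. Thanks to the $L^1$ bound, $f\mapsto\int f\varphi$ is continuous on $\Fcal$ whenever $|y|^{-\mu}\varphi$ is integrable on bounded sets and $\varphi\to0$ at infinity.

Throughout, $0<\ep\le1/3$ and $L=\ln(1/\ep)\geq 1$. The constants $C$, and those implicit in $\lesssim$ and $\approx$, depend only on $\nu$ and $M$.

Since $\mu(2-\mu)<1$, we can fix $p\in(2-\mu,1/\mu)$ and then $a\in(1,2)$ with $p(a-1)>2-\mu$. Our weight and the corresponding norm are
\begin{align*}
m(y)=m_0(y)(1+|y|)^{\mu-a}, \qquad \|v\|_m=\int_\Hsp|v(y)|\,m(y)\diff y.
\end{align*}

Next let $k(z,\delta)=\frac{i}{2\pi}\frac{z}{|z|^2+\delta^2}$ and define
\begin{align*}
K_\ep(y,s)=k(y-s,\ep|s|)-k(y-\bar s,\ep|s|), \qquad B_\ep f(y)=\int_\Hsp K_\ep(y,s)f(s)\diff s.
\end{align*}
The same formulas with $\ep=0$ give the Biot--Savart kernel $K$ and the Biot--Savart operator $B$ of $\Hsp$. Both $K$ and $K_\ep$ are divergence free in $y$, are real for $y\in\Rsp$, and vanish for $s\in\Rsp$. As $|y-\bar s|\ge|y-s|$, both are bounded by $1/|y-s|$.

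The function $k$ is smooth and homogeneous of degree $-1$ on $\Rsp^3\setminus\{0\}$. Together with $|y|+|s|\le|y-s|+2|s|$, this gives
\begin{align}\label{eq:kernel}
|\grad_yK_\ep|+|\grad_sK_\ep|+\frac{|\partial_\ep K_\ep|}{|s|}\lesssim P_\ep(y,s):=\frac{1}{|y-s|^2+\ep^2(|y|+|s|)^2}.
\end{align}
In the same way $|\grad_y^jK_\ep|\le C_{j,\ep}(|y|+|s|)^{-1-j}$ for all $j\ge0$. Hence $B_\ep f$ is smooth in $\Hsp$, and it and its derivatives are jointly continuous in $(y,f)\in\Hsp\times\Fcal$.

\section{Weak Solutions}\label{sec:weak}

Call a vector field $u\in C(\overline\Omega)$ \emph{admissible} if it tends to zero at infinity and
\begin{align}\label{eq:divweak}
\int_\Omega u\cdot\grad q\diff x=0 \quad\text{for all } q\in H^1_{loc}(\Omega) \text{ with $\grad q\in L^2(\Omega)$ of bounded support.}
\end{align}
For $u\in C(\overline\Omega)$, condition \eqref{eq:divweak} says exactly that $\grad\cdot u=0$ and that $u$ is tangent to both sides of $\Omega$. One direction follows by taking $q\in C_c^\infty(\Rsp^2)$. For the other, write $u=\grad^\perp\psi$ with $\psi\in C^1(\overline\Omega)$ vanishing on $\partial\Omega$, cut $\psi$ off outside the support of $\grad q$, and approximate it in $H^1$ by functions in $C_c^\infty(\Omega)$.

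\begin{definition}\label{def:weak}
A Yudovich weak solution on $[0,T)$, $0<T\le\infty$, with initial vorticity $\w_0$ is a pair
\begin{align*}
u\in L^\infty_{loc}([0,T);L^2_{loc}(\overline\Omega)), \qquad \w=\grad\times u\in L^\infty([0,T);L^1(\Omega)\cap L^\infty(\Omega))
\end{align*}
such that $u(\cdot,t)$ is admissible for a.e. $t$ and
\begin{align}\label{eq:weak}
\int_0^T\!\!\int_\Omega\w\,(\partial_t\varphi+u\cdot\grad\varphi)\diff x\diff t=-\int_\Omega\w_0\,\varphi(\cdot,0)\diff x \qquad\text{for all }\varphi\in C_c^\infty(\Omega\times[0,T)).
\end{align}
\end{definition}

The velocity, including the initial one, is determined by the vorticity.

\begin{lemma}\label{lem:velocity}
Let $\w\in L^1(\Omega)\cap L^\infty(\Omega)$ have density $f$. There is exactly one admissible field with curl $\w$, namely
\begin{align}\label{eq:BS}
u(x)=\nu\,\bar x^{\frac1\nu-1}\,Bf(x^{\frac1\nu}),
\end{align}
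and it satisfies $\|u\|_\infty\lesssim\|\w\|_1+\|\w\|_\infty$.
\end{lemma}

\begin{proof}
By conformal invariance of the Green's function, \eqref{eq:BS} is the Biot--Savart law of $\Omega$, with kernel $\frac1\nu\bar x^{1/\nu-1}K(x^{1/\nu},z^{1/\nu})$. This kernel is $\lesssim1/|x-z|$, because $(1-\zeta)/(1-\zeta^{1/\nu})$ is bounded for $|\arg\zeta|\le\nu\pi$ (take $\zeta=z/x$). The bound on $u$ follows. Moreover the region $|x-z|<\delta$ contributes $O(\delta)$ uniformly in $x$, and by dominated convergence the rest of the integral is continuous on $\overline\Omega$ and tends to zero at infinity. So $u$ has these two properties. It has divergence $0$ and curl $\w$, and it is tangent to the sides since $\bar xu=\nu\bar yBf(y)$ is real when $y=x^{1/\nu}$ is real.

Let $v$ be the difference of two admissible fields with the same curl. Then $\bar v$ is holomorphic. The function $y^\nu\bar v(y^\nu)$ is holomorphic in $\Hsp$, continuous on $\overline\Hsp$, real on $\Rsp$, zero at the origin and $o(|y|)$ at infinity. By Schwarz reflection and Liouville's theorem it vanishes.
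\end{proof}

The map $y=x^{1/\nu}$ sends the field \eqref{eq:BS} to $|y|^\mu Bf$. Consequently Yudovich weak solutions correspond exactly to continuous curves $f:[0,T)\to\Fcal$, for some $M$, such that
\begin{align}\label{eq:weakH}
\int_\Hsp f(t)\varphi(\cdot,t)\diff y-\int_\Hsp f_0\,\varphi(\cdot,0)\diff y=\int_0^t\!\!\int_\Hsp f\,\big(\partial_\tau\varphi+|y|^\mu Bf\cdot\grad\varphi\big)\diff y\diff\tau
\end{align}
for all $t<T$ and $\varphi\in C^1_c(\Hsp\times[0,t])$. Here $f_0$ is the density of $\w_0$. Indeed, for $\varphi\in C_c^\infty(\Hsp)$, \eqref{eq:weak} shows that $\int f(t)\varphi$ agrees for a.e. $t$ with a Lipschitz function starting from $\int f_0\varphi$. Using a countable dense set of such $\varphi$ and the compactness of $\Fcal$, we can make $f$ continuous by changing it on a null set of times. Then \eqref{eq:weakH} follows by cutting off in time and mollifying the test function. The converse follows from Lemma~\ref{lem:velocity}.

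\subsection{Existence of weak solutions}

The next lemma collects what we need about the regularized velocity, for both existence and uniqueness.

\begin{lemma}\label{lem:B}
Let $f\in\Fcal$. Then
\begin{enumerate}
\item $|Bf|+|B_\ep f|\lesssim1$.
\item $\|Bf-B_\ep f\|_m\lesssim\ep L$.
\item $|y|^\mu B_\ep f(y)=b|y|^\mu+R(y)$, where
\begin{align*}
b=\frac{1}{\pi(1+\ep^2)}\int_\Hsp\frac{s_2}{|s|^2}f(s)\diff s, \qquad |\grad R|+\frac{|R|}{|y|}+\frac{|\operatorname{Im}R|}{y_2}\lesssim L.
\end{align*}
\end{enumerate}
\end{lemma}

\begin{proof}
(1) We have $\int|f(s)||y-s|^{-1}\diff s\lesssim1$ for all $y\in\overline\Hsp$. To see this use the $L^1$ bound where $|y-s|\ge1$. Elsewhere use $|y-s|^{-1}|s|^{-\mu}\le|y-s|^{-1-\mu}+|s|^{-1-\mu}$ and $\mu<1$.

(2) Write $K_\ep-K=\int_0^\ep\partial_\eta K_\eta\diff\eta$. By \eqref{eq:kernel} and both parts of Lemma~\ref{lem:integral},
\begin{align*}
\|Bf-B_\ep f\|_m\lesssim\int_0^\ep\ln(1/\eta)\diff\eta\int_\Hsp|s|\,m(s)|f(s)|\diff s\lesssim\ep L.
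\end{align*}

(3) As $|K_\ep|\le1/(\ep|s|)$ and $f/|s|$ is integrable, $B_\ep f$ is continuous on $\overline\Hsp$. It is real on $\Rsp$ and $B_\ep f(0)=b$. By \eqref{eq:kernel}, the symmetry of $P_\ep$ and Lemma~\ref{lem:integral}\,(1), we have $|\grad B_\ep f(y)|\lesssim L|y|^{-\mu}$. Integrating along a ray gives $|B_\ep f(y)-b|\lesssim L|y|^{1-\mu}$. Hence $R=|y|^\mu(B_\ep f-b)$ satisfies $|\grad R|\lesssim L$. The other two bounds follow, since $R(0)=0$ and $\operatorname{Im}R=0$ on $\Rsp$.
\end{proof}

If $f(t)$ is a continuous curve in $\Fcal$, the field $U=|y|^\mu B_\ep f$ therefore satisfies $|U|\lesssim|y|^\mu$ and $|\operatorname{Im}U|\lesssim Ly_2$. Its trajectories reach neither infinity nor $\Rsp$ in finite time, forwards or backwards. So its flow $Y_{t,\tau}$ from time $\tau$ to time $t$ is a diffeomorphism of $\Hsp$, and is $C^1$ jointly in $(y,t,\tau)$. It preserves the measure $|y|^{-\mu}\diff y$, because $\grad\cdot B_\ep f=0$.

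\begin{thm}\label{thm:weak}
For every $f_0\in\Fcal$ there is a continuous $f:[0,\infty)\to\Fcal$ satisfying \eqref{eq:weakH}, with $f\ge0$ if $f_0\ge0$.
\end{thm}

\begin{proof}
We use Euler's polygon method. Put $f^\ep(0)=f_0$. For $j=0,1,\dots$ and $j\ep\le t\le(j+1)\ep$, let $f^\ep(t)\diff y$ be the push-forward of $f^\ep(j\ep)\diff y$ by the time $t-j\ep$ flow of the frozen field $|y|^\mu B_\ep f^\ep(j\ep)$. This preserves the $L^1$ norm, and $|y|^\mu f^\ep$ is constant along trajectories. So $f^\ep(t)\in\Fcal$, and $f^\ep\ge0$ if $f_0\ge0$. Also $f^\ep$ satisfies \eqref{eq:weakH} with $Bf$ replaced by $B_\ep g^\ep$, where $g^\ep(\tau)=f^\ep(\ep\lfloor\tau/\ep\rfloor)$.

By Lemma~\ref{lem:B}\,(1), for each $\varphi\in C_c^1(\Hsp)$ the functions $t\mapsto\int f^\ep(t)\varphi$ are Lipschitz uniformly in $\ep$. By Arzel\`a--Ascoli, along some sequence $\ep\to0$ the curves $f^\ep$, and hence also $g^\ep$, converge locally uniformly in time to a continuous curve $f$ in $\Fcal$. For each $\tau$ we have $Bg^\ep(\tau)\to Bf(\tau)$ pointwise and boundedly. Lemma~\ref{lem:B}\,(2) then gives $B_\ep g^\ep(\tau)\to Bf(\tau)$ in $L^1_{loc}(\Hsp)$. So the inner integral in \eqref{eq:weakH} converges for each $\tau$, and dominated convergence in $\tau$ finishes the proof.
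\end{proof}

\subsection{Properties of the flow}

We now carry the computation from the introduction over to the regularized flow. This is the only place where the sign of the vorticity matters.

\begin{prop}\label{prop:flow}
Let $f(t)\ge0$ be a continuous curve in $\Fcal$ and let $Y_{t,\tau}$ be the flow of $U=|y|^\mu B_\ep f$. Then for $\tau\le t$ and $y\in\Hsp$ we have, in operator norm,
\begin{align*}
m(Y_{t,\tau}(y))\,|DY_{t,\tau}(y)|\le e^{CL(t-\tau)}m(y).
\end{align*}
\end{prop}

\begin{proof}
Let $\xi=DY_{t,\tau}(y)\xi_0$ with $\xi_0\ne0$, and put $\hat\xi=\xi/|\xi|$. Then
\begin{align*}
\frac{d}{dt}\ln\big(m(Y_{t,\tau}(y))|\xi|\big)=\Big\{\hat\xi\cdot(DU)\hat\xi+U\cdot\grad\ln m_0\Big\}+(\mu-a)\,U\cdot\grad\ln(1+|\cdot|),
\end{align*}
with the right side evaluated at $Y_{t,\tau}(y)$. It suffices to show that the right side is at most $CL$ at every point $y\in\Hsp$. The last term is $\lesssim|y|^\mu/(1+|y|)\le1$. The term in braces is linear in $U=b|y|^\mu+R$. Since $b\ge0$, the contribution of $b|y|^\mu$ is non-positive by \eqref{eq:stretch} and \eqref{eq:mzero}. To bound the contribution of $R$, note that
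\begin{align*}
|\partial_1\ln m_0|\lesssim\frac1{|y|}, \qquad |\partial_2\ln m_0|=\frac\mu2\left(\frac{y_2}{|y|^2}+\frac{|y|-y_1}{|y|\,y_2}\right)\lesssim\frac1{y_2}.
\end{align*}
So that contribution is $\lesssim|\grad R|+|R|/|y|+|\operatorname{Im}R|/y_2\lesssim L$ by Lemma~\ref{lem:B}\,(3).
\end{proof}

\section{Energy Estimate}\label{sec:energy}

For $f_1,f_2\in\Fcal$ define the energy
\begin{align*}
E(f_1,f_2)=\sup\left\{\int_\Hsp(f_1-f_2)\varphi\diff y \;:\; \varphi\in C_c^1(\Hsp),\ |\grad\varphi|\le m\right\}.
\end{align*}
It vanishes only if $f_1=f_2$. Since $m$ increases with $\arg y$, integrating along a circular arc from the positive axis gives $|\varphi(y)|\le\pi|y|m(y)$. Thus $E\lesssim1$ by Lemma~\ref{lem:integral}\,(2). The energy controls the difference of the regularized velocities.

\begin{prop}\label{prop:dual}
For $f_1,f_2\in\Fcal$ we have $\|B_\ep f_1-B_\ep f_2\|_m\lesssim L\,E(f_1,f_2)$.
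\end{prop}

\begin{proof}
Let $v\in C_c(\Hsp;\Rsp^2)$ with $|v|\le m$. By Fubini's theorem
\begin{align*}
\int_\Hsp(B_\ep f_1-B_\ep f_2)\cdot v\diff y=\int_\Hsp(f_1-f_2)\varphi\diff s, \qquad\text{where } \varphi(s)=\int_\Hsp K_\ep(y,s)\cdot v(y)\diff y.
\end{align*}
By \eqref{eq:kernel} and Lemma~\ref{lem:integral}\,(1) we have $|\grad\varphi|\lesssim Lm$. Also $\varphi\in C^1(\Hsp)\cap C(\overline\Hsp)$ vanishes on $\Rsp$ and at infinity. Choose $\chi_n\in C^1(\Rsp)$ vanishing near $0$, with $|\chi_n'|\le1$ and $|\chi_n(r)-r|\le1/n$. Then $\chi_n(\varphi)\in C_c^1(\Hsp)$, so $\int(f_1-f_2)\chi_n(\varphi)\lesssim L\,E(f_1,f_2)$. Let $n\to\infty$ and take the supremum over $v$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Theorem~\ref{thm:weak} gives a global solution with density $f_1\ge0$. Let $f_2$ be the density of any Yudovich weak solution with the same data; we assume nothing about its sign. Take $M$ large enough for both and put $E(t)=E(f_1(t),f_2(t))$. This function is bounded, and it is measurable because it is a supremum of continuous functions.

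Fix $t>0$ and $\varphi\in C_c^1(\Hsp)$ with $|\grad\varphi|\le m$. Let $Y_{t,\tau}$ be the flow of $|y|^\mu B_\ep f_1$ and set $\varphi_\tau=\varphi\circ Y_{t,\tau}$ for $0\le\tau\le t$. This defines a function in $C_c^1(\Hsp\times[0,t])$ which is constant along the flow. With Proposition~\ref{prop:flow} we get
\begin{align*}
\partial_\tau\varphi_\tau+|y|^\mu B_\ep f_1\cdot\grad\varphi_\tau=0, \qquad |\grad\varphi_\tau|\le e^{CL(t-\tau)}m.
\end{align*}
Using it in \eqref{eq:weakH} gives, for $j=1,2$,
\begin{align*}
\int_\Hsp f_j(t)\varphi\diff y-\int_\Hsp f_0\,\varphi_0\diff y=\int_0^t\!\!\int_\Hsp|y|^\mu f_j\,(Bf_j-B_\ep f_1)\cdot\grad\varphi_\tau\diff y\diff\tau.
\end{align*}
Here $|y|^\mu|f_j|\le M$, and by Lemma~\ref{lem:B}\,(2) and Proposition~\ref{prop:dual},
\begin{align*}
\|Bf_j-B_\ep f_1\|_m\le\|Bf_j-B_\ep f_j\|_m+\|B_\ep f_j-B_\ep f_1\|_m\lesssim L\,(\ep+E(\tau)).
\end{align*}
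Subtracting the two identities and taking the supremum over $\varphi$, we obtain
\begin{align*}
E(t)\le CL\int_0^te^{CL(t-\tau)}\big(\ep+E(\tau)\big)\diff\tau.
\end{align*}
Thus $F(t)=e^{-CLt}E(t)$ satisfies $F(t)\le\ep+CL\int_0^tF(\tau)\diff\tau$, and Gr\"onwall's inequality yields
\begin{align*}
E(t)\le\ep\,e^{2CLt}=\ep^{1-2Ct}.
\end{align*}
Letting $\ep\to0$ shows that $f_1(t)=f_2(t)$ for $t\le1/(4C)$. Since $C$ depends only on $\nu$ and $M$, we can repeat the argument on consecutive intervals of this length. Hence $f_1=f_2$ for all time, and the velocities agree by Lemma~\ref{lem:velocity}.
\end{proof}

\begin{rmk}
The sign of $f_1$ entered only through $\int_\Hsp s_2|s|^{-2}f_1(s,t)\diff s\ge0$, and this integral is continuous in $t$. So if $\w_0\in L^1\cap L^\infty$ changes sign but the integral is positive at $t=0$, the solution is unique for a short time. This was observed in \cite{AgNa22} under the support condition.
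\end{rmk}

\section{Appendix}\label{sec:appendix}

It remains to prove the two integral bounds used above.

\begin{lemma}\label{lem:integral}
The following estimates hold.
\begin{enumerate}
\item If $w(y)=|y|^{-\mu}$ or $w=m$, then $\int_\Hsp P_\ep(y,s)w(y)\diff y\lesssim L\,w(s)$ for all $s\in\Hsp$.
\item If $f\in\Fcal$, then $\int_\Hsp|y|\,m(y)|f(y)|\diff y\lesssim1$.
\end{enumerate}
\end{lemma}

\begin{proof}
Write $y=re^{i(\pi-\alpha)}$ and $s=\rho e^{i(\pi-\beta)}$ with $\alpha,\beta\in(0,\pi)$. Since $|y|+y_1\approx r\alpha^2$, we have $w(y)\approx g(r)\alpha^{-\kappa}$. Here $g(r)=r^{-\mu}$ and $\kappa=0$ for the first weight, while $g(r)=r^{-\mu}(1+r)^{\mu-a}$ and $\kappa=\mu$ for the second. In both cases $g(\lambda\rho)\le(\lambda^{-\mu}+\lambda^{-a})g(\rho)$ for all $\lambda>0$.

(1) We have $|y-s|\ge|r-\rho|$ and $|y-s|\ge(r+\rho)\sin(|\alpha-\beta|/2)$. Therefore
\begin{align*}
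P_\ep(y,s)\lesssim\frac{1}{(r+\rho)^2}\,\frac{1}{(\alpha-\beta)^2+\delta^2}, \qquad\text{where }\delta=\ep+\frac{|r-\rho|}{r+\rho}.
\end{align*}
The angular integral satisfies
\begin{align*}
\int_0^\pi\frac{\alpha^{-\kappa}}{(\alpha-\beta)^2+\delta^2}\diff\alpha\lesssim\frac{\beta^{-\kappa}}{\delta}.
\end{align*}
Indeed, for $\alpha\ge\beta/2$ the numerator is $\lesssim\beta^{-\kappa}$. For $\alpha<\beta/2$ the denominator is at least $\beta\delta$, and the numerator has integral $\lesssim\beta^{1-\kappa}$ because $\kappa<1$. Substituting $r=\lambda\rho$ in the radial integral now gives
\begin{align*}
\int_\Hsp P_\ep(y,s)w(y)\diff y\lesssim w(s)\int_0^\infty\frac{\lambda^{1-\mu}+\lambda^{1-a}}{(1+\lambda)(|1-\lambda|+\ep)}\diff\lambda.
\end{align*}
The last integral converges at $0$ and at $\infty$, uniformly in $\ep$, because $\mu,a\in(0,2)$. The range $\frac12\le\lambda\le2$ contributes $\lesssim L$.

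(2) As $p>1$ we have $|y|m\le1+(|y|m)^p$. Hence
\begin{align*}
\int_\Hsp|y|\,m\,|f|\diff y\lesssim1+\int_0^\pi\alpha^{-p\mu}\diff\alpha\int_0^\infty\big(r^{1-\mu}(1+r)^{\mu-a}\big)^p\,r^{1-\mu}\diff r,
\end{align*}
which is finite because $p\mu<1$ and $p(a-1)>2-\mu$.
\end{proof}

\end{document}
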